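# A short proof that $K_{5,5}$ is the smallest graph whose maximum likelihood threshold differs from its generic completion rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernstein, Dewar, Gortler, Nixon, Sitharam and Theran proved that the maximum likelihood threshold of a graph equals its generic completion rank if the graph has at most 9 vertices or at most 24 edges. We give one short, self-contained proof of both statements. It uses no theorem from rigidity theory, no enumeration of graphs and no computation. It also gives their other two equality theorems and strengthens one of them.

## 1. Introduction

The *maximum likelihood threshold* $\operatorname{mlt}(G)$ is the least number of samples for which the maximum likelihood estimate in the Gaussian graphical model of $G$ exists almost surely. Uhler [13] showed that it is at most the *generic completion rank* $\operatorname{gcr}(G)$, which Gross and Sullivant [9] expressed in terms of rigidity. Blekherman and Sinn [4] showed that $\operatorname{mlt}(K_{5,5})=4<5=\operatorname{gcr}(K_{5,5})$. The main result of Bernstein et al. [1], parts (a) and (b) below, is that no smaller example exists.

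**Theorem 1.** *Let $G$ have $n$ vertices. Then $\operatorname{mlt}(G)=\operatorname{gcr}(G)$ in each of the following cases.*

- (a) *$n\le 9$.*
- (b) *$G$ has at most 24 edges.*
- (c) *$\operatorname{gcr}(G)\le4$ or $\operatorname{gcr}(G)\ge n-3$.*
- (d) *$G$ has at most 9 non-edges. If it has at most 5, the common value is at least $n-2$.*
- (e) *$G$ is connected, with minimum degree at most 4 and maximum degree at most 5. The common value is then at most 5.*

**Previous work.** Parts (a), (b), (e), and part (d) for at most 5 non-edges, are the four theorems of [1]. The case $\operatorname{gcr}(G)\le 4$ is from [2]. These are the five cases listed in the 2026 survey [3], and I know of no proof of (a) or (b) other than that in [1].

That proof of (a) uses the case $\operatorname{gcr}(G)\le4$, the Connelly–Gortler–Theran theorem [6], Jordán's characterization of global rigidity on at most $d+4$ vertices, and the classification of small flexible circuits [8]. It then needs explicit matrix computations for five graphs and a long case analysis of nine-vertex circuits. Part (b) needs a second case analysis.

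**What is new.** We derive all of Theorem 1 from one reduction theorem (Theorem 5), proved from three short lemmas using linear algebra and transcendence degree. None of the results just listed is used. Besides the proof and Theorem 5, the case $\operatorname{gcr}(G)=n-3$ and the bound 9 in (d) appear to be new. The latter confirms the suggestion in [1] that 5 is not best possible.

**Sources of ideas.** Our linked pairs are Garamvölgyi's stress-linked pairs [7], specialized to circuits. Lemma 2 is a stress analogue of a result on globally linked neighbours in [10], and its parity argument is Springer's [12]. Lemma 4 with $\Gamma$ complete is a form of the theorem of [6] for circuits. Choosing vectors one vertex at a time, as in Lemmas 3 and 4, goes back to Lovász, Saks and Schrijver [11]. The description (1) of stresses is standard Gale duality; see, for example, [5].

## 2. Stresses and circuits

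Fix $r\ge1$. All graphs have their vertices in $\{1,\dots,n\}$. We write $\varepsilon_1,\dots,\varepsilon_n$ for the standard basis of $\mathbb R^n$, and PSD for positive semidefinite.

Let $X$ be a real $n\times r$ matrix with rows $x_1^T,\dots,x_n^T$. It is *generic* if its entries are algebraically independent over $\mathbb Q$. A *stress* of $G$ at $X$ is a symmetric $n\times n$ matrix $\Omega$ such that
$$\Omega X=0,\qquad \Omega_{ij}=0\ \text{ whenever } i\ne j \text{ and } ij\notin E(G).$$
Unless we say otherwise, $X$ is generic. Any $r$ or fewer of the $x_i$ are then linearly independent, so row $i$ of a stress is zero unless $i$ has degree at least $r$.

For generic $X$ and $X'$ there is a field isomorphism $\mathbb Q(X)\to\mathbb Q(X')$ taking $X$ to $X'$. The space of stresses has a basis over $\mathbb Q(X)$. The isomorphism carries this to a basis at $X'$, preserving supports, ranks and inclusions between kernels. It need not preserve signatures.

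The number $\operatorname{gcr}(G)$ is the least $r$ for which $G$ has no nonzero stress. There is then none for larger $r$ either. This agrees with the definition in [1, 9] with $d=r-1$: rescaling each $x_i$ to the form $(p_i,1)$ turns our stresses into the equilibrium stress matrices of a generic framework $p$ in $\mathbb R^d$.

A *circuit* is a graph $C$ that has a nonzero stress while no proper subgraph does. This stress $\Omega_C$ is nonzero on every edge. It is unique up to scale, since two independent stresses could be combined to vanish on an edge. Every vertex of $C$ has degree at least $r$. Call $C$ *positive* if $\Omega_C$ is semidefinite at some generic $X$.

### The link with likelihood

We need two known facts [13, 2], whose proofs we recall. Regard the columns of $X$ as $r$ samples. The maximum likelihood estimate exists when
$$\tfrac1r\operatorname{tr}(X^TKX)-\log\det K$$
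attains a minimum over the positive definite matrices $K$ that vanish on the non-edges of $G$.

**(F1)** *$\operatorname{mlt}(G)\le\operatorname{gcr}(G)$.*

If $G$ has no nonzero stress, the trace is positive for every nonzero PSD matrix $K$ vanishing on the non-edges. It is therefore at least a positive constant times $\|K\|$, and the minimum is attained. Almost every $X$ is generic.

**(F2)** *If $G$ contains a positive circuit $C$, then $\operatorname{mlt}(G)>r$.*

Take $\Omega_C$ to be a rational function of $X$ that is PSD at some generic point. Its rank cannot exceed the generic rank, so it stays PSD in a neighbourhood of that point. There the objective tends to $-\infty$ along $K=I+t\Omega_C$. The same holds after discarding samples.

### A count

Suppose a graph has $r+k$ vertices and $h$ non-edges, where $k\ge1$. Let the $k$ columns of $U$ be a basis of the linear dependencies among the vectors $x_i$ at these vertices. Write $u_i^T$ for the rows of $U$, with zero rows at the other indices. The stresses of the graph are exactly the matrices
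$$UBU^T,\quad\text{where $B$ is symmetric $k\times k$ and } u_i^TBu_j=0 \text{ for every non-edge } ij. \tag{1}$$
So there is a nonzero stress if $h<\binom{k+1}2$, and a circuit has $h\ge\binom{k+1}2-1$.

If a circuit has minimum degree greater than $r$, each vertex has at most $k-2$ non-neighbours. Hence $(r+k)(k-2)\ge 2h\ge k(k+1)-2$, which rearranges to
$$(r-3)(k-2)\ge4. \tag{2}$$

Call a circuit *exceptional* if it has minimum degree greater than $r$ and at least $r+5$ vertices. By (2), this requires either $r=4$ and $k\ge6$, or $r\ge5$ and $k\ge5$. Therefore
$$\text{an exceptional circuit has $r\ge4$, at least 10 vertices and at least 25 edges.} \tag{3}$$

## 3. Three lemmas

Call a non-edge $e$ of a circuit $C$ *linked* if $C+e$ has a stress that is nonzero at $e$ and vanishes on $\ker\Omega_C$.

**Lemma 2.** *Let $v$ have degree $r$ in a circuit $C$, and let $F$ be the set of non-edges between neighbours of $v$.*

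1. *For each $e\in F$, the graph $C-v+e$ contains a unique circuit $C_e$, and $e$ is an edge of $C_e$.*
2. *$\Omega_C$ is a linear combination of the $\Omega_{C_e}$ and a PSD stress of the complete graph on $v$ and its neighbours.*
3. *If every $C_e$ is positive, then every $e\in F$ is linked.*

*Proof.* Label the neighbours $1,\dots,r$ and write $x_v=\sum_{i=1}^r a_ix_i$. The $a_i$ are algebraically independent over the field $\mathbb F$ generated by the entries of all $x_j$ with $j\ne v$. Put $\alpha=\varepsilon_v-\sum a_i\varepsilon_i$. Row $v$ of $\Omega_C$ is a nonzero multiple of $\alpha^T$, and we scale so that it equals $\alpha^T$. Then $\Omega_C-\alpha\alpha^T$ is a stress of $C-v+F$, with entry $-a_ia_j$ at each $ij\in F$.

Consider the map from the stresses of $C-v+F$ to $\mathbb R^F$ that records the entries on $F$. It is defined over $\mathbb F$. It is injective because $C-v$ has no nonzero stress. It is surjective because its image contains $(a_ia_j)_{ij\in F}$, which satisfies no nontrivial linear equation over $\mathbb F$.

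Let $\Theta_e$ be the preimage of the unit vector at $e$. It has entries in $\mathbb F$ and spans the stresses of $C-v+e$. Moreover
$$\Omega_C=\alpha\alpha^T-\sum_{ij\in F}a_ia_j\Theta_{ij}. \tag{4}$$
This proves parts 1 and 2.

Now suppose every $C_e$ is positive. Then for $y\in\mathbb F^n$,
$$y^T\Theta_ey=0\quad\Longrightarrow\quad\Theta_ey=0. \tag{5}$$
Indeed, a field isomorphism $\mathbb Q(X)\to\mathbb Q(X')$ takes $\Theta_e$ to a semidefinite matrix, and semidefinite matrices have this property.

The kernel of $\Omega_C$ is spanned by vectors with entries in $\mathbb F[a_1,\dots,a_r]$. Let $z=\sum_\mu z_\mu a^\mu$ be such a vector, where the $a^\mu$ are monomials and $z_\mu\in\mathbb F^n$. Row $v$ gives $\alpha^Tz=0$, so (4) gives
$$\sum_{ij\in F}a_ia_j\,z^T\Theta_{ij}z=0. \tag{6}$$
Suppose $\Theta_{ij}z\ne0$, and let $\mu$ be lexicographically largest with $\Theta_{ij}z_\mu\ne0$. By (5), the $ij$ summand of (6) is nonzero, with leading monomial $a_ia_ja^{2\mu}$. The variables with odd exponent in this monomial are exactly $a_i$ and $a_j$. So the nonzero summands have distinct leading monomials and cannot add up to zero. Hence $\Theta_ez=0$ for every $e\in F$. ∎

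We call the circuits $C_e$, for any vertex $v$ of degree $r$, the *reductions* of $C$. The *descendants* of $C$ are $C$ itself and the circuits obtained from it by repeated reduction. A reduction decreases the number of vertices, and it increases neither the number of edges nor any degree.

**Lemma 3.** *If a circuit $C$ has minimum degree greater than $r$ and is not exceptional, then all its non-edges are linked.*

*Proof.* Use the notation of (1), and put $N=\binom{k+1}2$. By (2), $k\in\{3,4\}$. The complement of $C$ has maximum degree at most $k-2$. Its components are therefore paths and cycles, and cycles occur only if $k=4$.

We may assume that the entries of the $u_i$, $i\in V(C)$, are algebraically independent. To see this, split the rows of $X$ at $V(C)$ into blocks $X_1,X_2$, where $X_2$ is $r\times r$. The matrix $A=-(X_1X_2^{-1})^T$ is generic. Take $U=\binom{T}{AT}$, where $T$ is a $k\times k$ matrix generic over $\mathbb Q(A)$.

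Write $\Omega_C=UBU^T$, scaled so that some entry of $B$ is 1. Each $Bu_i$ is nonzero, because row $i$ of $\Omega_C$ is nonzero. Let $\tau$ be the transcendence degree of $\mathbb Q(B)$. Then $\tau\le N-1$, with strict inequality if $B$ is singular.

Adjoin the vectors $u_i$ to $\mathbb Q(B)$ one at a time. Say that a vertex *loses* $j$ if it raises the transcendence degree by $k-j$. The entries of the $u_i$ are algebraically independent over $\mathbb Q$, so the total loss is at most $\tau$.

Traverse each component of the complement in order. Every vertex after the first loses at least 1, because it satisfies the nontrivial linear equation $u_{i-1}^TBu_i=0$. So a path with $\ell$ edges loses at least $\ell$, and a cycle with vertices $1,\dots,\ell$ loses at least $\ell-1$. For a cycle there are three possibilities.

- For some $i$ modulo $\ell$, the vectors $Bu_{i-1}$ and $Bu_{i+1}$ are independent. End the traversal at $i$. Then $i$ loses at least 2, and the cycle loses at least $\ell$.
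- There is no such $i$, and $\ell=3$. Then $Bu_1$ is parallel to $Bu_2$, so $u_1^TBu_1=0$. The first vertex also loses at least 1, and the cycle loses at least $\ell$.
- There is no such $i$, and $\ell\ge4$. Then $B$ maps the basis $u_1,\dots,u_4$ into a plane, so $\operatorname{rank}B\le2$.

Suppose the last possibility occurs. Symmetric $4\times4$ matrices of rank at most 2 form a cone of dimension 7, so $\tau\le6$. But every component loses at least three quarters of its number of edges, so the total loss is at least $3h/4\ge27/4>6$. This is impossible.

The total loss is therefore at least $h$, and $N-1\le h\le\tau\le N-1$. So $B$ is nonsingular and $h=N-1$. The $h$ equations in (1) have a one-dimensional solution space, so they are linearly independent. Hence, for each non-edge $e$, some symmetric $B'$ violates the equation at $e$ and no other. The stress $UB'U^T$ of $C+e$ is nonzero at $e$ and vanishes on $\ker U^T=\ker\Omega_C$. ∎

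The last lemma moves a PSD stress from a larger graph onto a circuit, one row at a time.

**Lemma 4.** *Let $C$ be a circuit, and let $\Gamma\supseteq C$ be a graph all of whose stresses vanish on $\ker\Omega_C$. Suppose that at some generic $X$ the graph $\Gamma$ has a PSD stress $\Psi$ with $\operatorname{rank}\Psi=\operatorname{rank}\Omega_C$. Then $C$ is positive.*

*Proof.* The hypothesis on kernels does not depend on the generic point. Choose $(X,\Psi)$ as in the statement so that $\Psi$ has as few nonzero off-diagonal entries outside $E(C)$ as possible. If it has none, we are done. Suppose it has one in row $i$.

The matrices $\Omega=\Omega_C$ and $\Psi$ have the same kernel, and hence the same range $R$. Put $M_t=\Omega+t\Psi$. As a map $R\to R$, it is invertible at $t=0$ and positive definite for large $t$. Define $z_t\in R$, $P_t$ and $X_t$ by
$$M_tz_t=t\Psi\varepsilon_i,\qquad P_t=I-z_t\varepsilon_i^T,\qquad X_t=P_t^{-1}X.$$
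These are rational functions of $t$, with $z_0=0$, $P_0=I$ and $X_0=X$. For each nonzero polynomial $f$ over $\mathbb Q$, the rational function $f(X_t)$ is nonzero at $t=0$. So $X_t$ is defined and generic for all but countably many $t$.

Fix a large such $t$, and put $\Psi'=P_t^TM_tP_t$. This matrix is PSD, has the same rank as $\Omega$, and satisfies $\Psi'X_t=0$. We have $P_t\varepsilon_j=\varepsilon_j$ for $j\ne i$, and $M_tP_t\varepsilon_i=\Omega\varepsilon_i$. Therefore
$$\Psi'_{jl}=\Omega_{jl}+t\Psi_{jl},\qquad \Psi'_{ji}=\Omega_{ji}\qquad(j,l\ne i).$$
So $\Psi'$ is a stress of $\Gamma$ at $X_t$ with fewer nonzero off-diagonal entries outside $E(C)$, a contradiction. ∎

## 4. The reduction theorem

**Theorem 5.** *A circuit with no exceptional descendant is positive.*

*Proof.* Let $C$ be such a circuit. By induction on the number of vertices, all its other descendants are positive. Fix a generic $X$. Let $\Gamma\supseteq C$ be a maximal graph on $V(C)$ all of whose stresses vanish on $\ker\Omega_C$.

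*If $D\subseteq\Gamma$ is a circuit, then every linked non-edge $e$ of $D$ is an edge of $\Gamma$.* Indeed, $D+e$ has a stress $\Theta$ that is nonzero at $e$ and vanishes on $\ker\Omega_D\supseteq\ker\Omega_C$. Every stress of $\Gamma+e$ is a stress of $\Gamma$ plus a multiple of $\Theta$. So $e\in E(\Gamma)$ by maximality.

Let $W$ be the linear span of the PSD stresses of $\Gamma$. We show that $\Omega_D\in W$ for every descendant $D$ of $C$ contained in $\Gamma$, by induction on $|V(D)|$.

- Suppose $D$ has a vertex $v$ of degree $r$. The reductions $D_e$ are positive, so by Lemma 2(3), $v$ and its neighbours in $D$ form a clique of $\Gamma$. In particular each $D_e$ lies in $\Gamma$, so $\Omega_{D_e}\in W$. Lemma 2(2) now gives $\Omega_D\in W$.
- Otherwise, Lemma 3 shows that $V(D)$ is a clique of $\Gamma$. The positive and negative parts in the spectral decomposition of $\Omega_D$ are stresses of this clique, so $\Omega_D\in W$.

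Taking $D=C$ gives $\Omega_C=\Psi_1-\Psi_2$ for PSD stresses $\Psi_1,\Psi_2$ of $\Gamma$. The kernel of $\Psi=\Psi_1+\Psi_2$ is $\ker\Psi_1\cap\ker\Psi_2$, which is contained in $\ker\Omega_C$. It also contains $\ker\Omega_C$, by the choice of $\Gamma$. So $\Psi$ and $\Omega_C$ have the same rank, and Lemma 4 shows that $C$ is positive. ∎

## 5. Proof of Theorem 1

Suppose $\operatorname{mlt}(G)\ne\operatorname{gcr}(G)$, and put $r=\operatorname{gcr}(G)-1$. By (F1), $1\le\operatorname{mlt}(G)\le r$. The graph $G$ contains a circuit $C$, and by (F2) this circuit is not positive. By Theorem 5, it has an exceptional descendant $D$.

**(a), (b).** By (3), $D$ has at least 10 vertices and at least 25 edges. Hence so does $G$.

**(c).** We have $r\ge4$ and $n\ge r+5$, so $5\le\operatorname{gcr}(G)\le n-4$.

**(d).** If $G$ has at most 9 non-edges, then (1) with $k=4$ gives $\operatorname{gcr}(G)\ge n-3$, so (c) applies. For any graph with at most 5 non-edges, (1) with $k=3$ gives $\operatorname{gcr}(G)\ge n-2$. Both bounds are trivial when $n\le k$.

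**(e).** A graph as in (e) has no subgraph of minimum degree at least 5, because such a subgraph would be a union of 5-regular components. Circuits have minimum degree at least $r$, so every such graph has $\operatorname{gcr}(G)\le5$.

In a counterexample we therefore have $r=4$, the circuit $D$ is 5-regular, and $D\ne C$. So $D\subseteq C'-v+ij$ is a reduction of a circuit $C'$ of maximum degree at most 5. The degree bound forces $iv$ and $jv$ to be the only edges of $C'$ leaving $V(D)$. With $\Omega=\Omega_{C'}$,
$$0=\sum_{p\in V(D)}x_p\Big(\sum_q\Omega_{pq}x_q\Big)^T=\sum_{p,q\in V(D)}\Omega_{pq}x_px_q^T+(\Omega_{iv}x_i+\Omega_{jv}x_j)\,x_v^T.$$
The double sum on the right is symmetric, so the last term is too. Hence $\Omega_{iv}x_i+\Omega_{jv}x_j$ is a multiple of $x_v$. This is impossible, since $\Omega_{iv}\neq0$ and $x_i,x_j,x_v$ are linearly independent in $\mathbb R^4$. ∎

## References

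1. D. I. Bernstein, S. Dewar, S. J. Gortler, A. Nixon, M. Sitharam and L. Theran, Computing maximum likelihood thresholds using graph rigidity, *Algebraic Statistics* 14 (2023), 287–305. arXiv:2210.11081.
2. D. I. Bernstein, S. Dewar, S. J. Gortler, A. Nixon, M. Sitharam and L. Theran, Maximum likelihood thresholds via graph rigidity, *Ann. Appl. Probab.* 34 (2024), 3288–3319.
3. D. I. Bernstein, Rigidity theory in statistical inference, arXiv:2601.10864.
4. G. Blekherman and R. Sinn, Maximum likelihood threshold and generic completion rank of graphs, *Discrete Comput. Geom.* 61 (2019), 303–324.
5. J. Brakensiek, M. Dhar, J. Gao, S. Gopi and M. Larson, Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes, arXiv:2405.00778.
6. R. Connelly, S. J. Gortler and L. Theran, Generically globally rigid graphs have generic universally rigid frameworks, *Combinatorica* 40 (2020), 1–37.
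7. D. Garamvölgyi, Stress-linked pairs of vertices and the generic stress matroid, arXiv:2308.16851.
8. G. Grasegger, H. Guler, B. Jackson and A. Nixon, Flexible circuits in the $d$-dimensional rigidity matroid, *J. Graph Theory* 100 (2022). arXiv:2003.06648.
9. E. Gross and S. Sullivant, The maximum likelihood threshold of a graph, *Bernoulli* 24 (2018), 386–407.
10. B. Jackson, T. Jordán and Z. Szabadka, Globally linked pairs of vertices in equivalent realizations of graphs, *Discrete Comput. Geom.* 35 (2006), 493–512.
11. L. Lovász, M. Saks and A. Schrijver, Orthogonal representations and connectivity of graphs, *Linear Algebra Appl.* 114/115 (1989), 439–454.
12. T. A. Springer, Quadratic forms over fields with a discrete valuation I, *Indag. Math.* 17 (1955), 352–362.
13. C. Uhler, Geometry of maximum likelihood estimation in Gaussian graphical models, *Ann. Statist.* 40 (2012), 238–261.
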